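\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Out}{\operatorname{Out}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\cj}[2]{{}^{#1}#2}

\title[Self-embeddings and profinite completions]{Self-embeddings of finitely presented groups and profinite completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We prove that the co-Hopf property is not a profinite invariant of finitely presented residually finite groups, answering a question of Baik and Jang. We also construct a finitely presented residually finite soluble group with a proper self-embedding that induces an automorphism of its profinite completion.
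\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with what the profinite completion $\widehat G$ of a finitely presented residually finite group $G$ detects about the embeddings of $G$ into itself. There are two natural questions. Does $\widehat G$ determine whether $G$ is {\bf co-Hopfian}, that is, whether all its injective endomorphisms are surjective? And can one tell whether a given endomorphism is an automorphism from the map that it induces on $\widehat G$? We show that both answers are negative.

We call a homomorphism a {\bf profinite equivalence} if it induces an isomorphism of profinite completions. Grothendieck asked in \cite{Gro} whether a profinite equivalence between finitely presented residually finite groups has to be an isomorphism. Platonov and Tavgen' gave finitely generated counterexamples, see \cite{PT}, and Bridson and Grunewald gave finitely presented ones in \cite{BG}. More on the subject can be found in \cite{JL}.

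Baik and Jang proved in \cite{BJ} that the co-Hopf property is not a profinite invariant of finitely generated residually finite groups. One of their two groups is not known to be finitely presented, and they ask whether the property is a profinite invariant of {\bf finitely presented} residually finite groups. Our first theorem settles their question.

\medskip
{\bf Theorem A.} {\it There are finitely presented residually finite groups
$$G_1 < G_2 < G_3$$
such that both inclusions are profinite equivalences, $G_2$ is co-Hopfian, and neither $G_1$ nor $G_3$ is co-Hopfian.}

\medskip
As in \cite{BG} and \cite{BJ}, we use Wise's residually finite version \cite{Wise} of the Rips construction \cite{Rips}. In our case the resulting hyperbolic group is a common quotient of the examples. Combined with a Steinberg group, it lets us move the whole problem to finitely presented modules over a finitely presented ring. Split extensions of modules with the same finite images were used by Nikolov and Segal in \cite{NS} to obtain finitely generated groups with the same completion.

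The second question is Grothendieck's problem for endomorphisms. Here we obtain a counterexample which is moreover soluble.

\medskip
{\bf Theorem B.} {\it There is a finitely presented residually finite group $G$ with an injective endomorphism that is a profinite equivalence and is not surjective. The group $G$ is soluble of derived length at most $5$.}

\medskip
In the pairs of \cite{BG} the two groups are not isomorphic, and we know of no earlier finitely presented group, soluble or not, with an endomorphism as in Theorem B. Such a group cannot be metabelian, since by a theorem of Hall \cite{Hall} the maximal subgroups of a finitely generated metabelian group have finite index. We do not know whether derived length $3$ or $4$ can occur.

Theorem B comes from a translation of tiling problems into group theory. A {\bf tile set} is a non-empty finite set of unit squares with coloured sides. A {\bf tiling} assigns a tile to each point of $\Z^2$ so that adjacent sides have the same colour. It is {\bf periodic} if it is invariant under a subgroup of finite index in $\Z^2$.

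\medskip
{\bf Theorem C.} {\it There is an algorithm that, given a tile set $\cT$, produces a finite presentation of a residually finite soluble group $G_\cT$ of derived length at most $5$ and an injective endomorphism $\varphi$ of $G_\cT$ such that

a) $\varphi$ is surjective if and only if $\cT$ admits no tiling;

b) $\varphi$ is a profinite equivalence if and only if $\cT$ admits no periodic tiling.}

\medskip
{\bf Corollary D.} {\it For finitely presented residually finite soluble groups, no algorithm decides whether a given injective endomorphism is a profinite equivalence, and no algorithm decides whether an endomorphism that is known to be a profinite equivalence is an automorphism.}

\medskip
Undecidability results for inclusions into direct products of hyperbolic groups were obtained by Bridson \cite{Bri} and by Bridson and Wilton \cite{BW}. Finitely presented residually finite soluble groups that simulate computations were built by Kharlampovich, Myasnikov and Sapir \cite{KMS}. Our construction borrows from the triangular groups of Abels \cite{Abels} and from Baumslag's use of the pair of units $w$, $1+w$ in \cite{Bau}. The main difficulty is to force a large group of functions to be abelian by finitely many relations. We do this by letting quadratic polynomials over $\F_2$ act on it by signs.

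\section{Preliminaries on split extensions: finite quotients and finite presentability}

Modules are left modules and unadorned tensor products are over $\F_2$. We write $\cj{g}{h}=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Finite quotients}
A module is residually finite if its submodules of finite index intersect in $0$. A module homomorphism $A\to A'$ is a {\bf profinite equivalence} if $\Hom(A',N)\to\Hom(A,N)$ is bijective for every finite module $N$.

\begin{lemma}\label{split} Let $H$ be a group and let $A$, $A'$ be $\Z H$-modules.
\begin{itemize}
\item[i)] If $A$ and $H$ are residually finite, then so is $A\rtimes H$.
\item[ii)] A profinite equivalence $u:A\to A'$ induces a profinite equivalence $A\rtimes H\to A'\rtimes H$.
\end{itemize}
\end{lemma}

\begin{proof} Consider the subgroups $A_0\rtimes H_0$, where $A_0$ is a submodule of finite index and $H_0$ is a normal subgroup of finite index acting trivially on $A/A_0$. They are cofinal among the normal subgroups of finite index in $A\rtimes H$, and i) follows. In ii), a map from $A'$ to a finite module has the same image as its composite with $u$, because that composite extends to a map from $A'$ into its own image and extensions are unique. So $u^{-1}$ gives a bijection between the submodules of finite index of $A'$ and of $A$, and $u$ induces isomorphisms between the corresponding quotients.
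\end{proof}

\subsection{Tame modules}
Let $Q$ be a finitely generated abelian group and $W$ a finitely generated $\Z Q$-module. We denote by $\Delta(W)$ the subset of $\Hom(Q,\mathbb R)$ formed by $0$ and those $\chi$ for which $W$ is not finitely generated over the monoid $\{q\mid\chi(q)\geq0\}$. The module is {\bf tame} if $\Delta(W)\cap-\Delta(W)=\{0\}$. By a valuation of a commutative ring we mean one with values in $\mathbb R\cup\{\infty\}$.

\begin{theorem}[\cite{BS1}, \cite{BS2}, \cite{BiG}]\label{BS} With this notation:
\begin{itemize}
\item[i)] $W\rtimes Q$ is finitely presented if and only if $W$ is tame;
\item[ii)] $\Delta(W)$ depends only on the annihilator of $W$, and $\Delta(W)=\Delta(W')\cup\Delta(W/W')$ for every submodule $W'$;
\item[iii)] if $W$ is a non-zero quotient ring of $\F_2Q$, then $\Delta(W)$ consists of the restrictions to $Q$ of the valuations of $W$;
\item[iv)] $W$ is finitely generated over a subgroup $Q_0$ if and only if no non-zero element of $\Delta(W)$ vanishes on $Q_0$.
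\end{itemize}
\end{theorem}

\begin{lemma}\label{nilp} Let $W\oplus U$ be a tame $\Z Q$-module. Assume that the action on $W$ extends to $U\rtimes Q$ and that there is a chain $W=W_0\supseteq\ldots\supseteq W_c=0$ of $(U\rtimes Q)$-submodules on whose factors $U$ acts trivially. Then $W\rtimes(U\rtimes Q)$ is finitely presented.
\end{lemma}

\begin{proof} The group $E_c=(W\rtimes Q)*_Q(U\rtimes Q)$ is finitely presented and maps onto $W\rtimes(U\rtimes Q)$. We factor this map through successive finitely presented quotients $E_j$ in which $W_j$ is normal. Suppose that $E_{j+1}$ is given. As $(W_j/W_{j+1}\oplus U)\rtimes Q$ is finitely presented, the kernel of the map onto it from $(W_j/W_{j+1}*U)\rtimes Q$ is normally generated by finitely many commutators $[u,w]$ with $u\in U$, $w\in W_j$. For these pairs we add to $E_{j+1}$ the relation identifying $uwu^{-1}$ with $u\cdot w\in W$, and call the result $E_j$. There $U$ centralises $W_j$ modulo $W_{j+1}$, so $W_j$ is normal. Finally, $W$ is normal in $E_0$, so $E_0=W\rtimes(U\rtimes Q)$.
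\end{proof}

\section{Groups associated to finitely presented modules}

In this section $\cR$ is an infinite finitely presented associative $\F_2$-algebra with $1$. The Steinberg group $S=\St_4(\cR)$ is generated by elements $x_{ij}(r)$, for distinct $i,j\in\{1,2,3,4\}$ and $r\in\cR$. Its relations say that $x_{ij}$ is additive, that $[x_{ij}(r),x_{kl}(s)]=1$ if $j\neq k$ and $i\neq l$, and that
\begin{equation}\label{steinberg}
x_{il}(r)x_{lk}(s)=x_{ik}(rs)x_{lk}(s)x_{il}(r)\quad\hbox{for distinct } i,k,l.
\end{equation}
Krsti\'c and McCool proved in \cite{KM} that $\St_n$ of a finitely presented ring is a finitely presented group for $n\geq4$. For an $\cR$-module $V$, the group $S$ acts on $V^4$ by elementary matrices. The map $\Z S\to M_4(\cR)$ is surjective. Hence $S$-submodules of $V^4$ correspond to $\cR$-submodules of $V$, and likewise for homomorphisms.

\begin{lemma}\label{affine} If $V$ is a finitely presented $\cR$-module, then $V^4\rtimes S$ is finitely presented.
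\end{lemma}

\begin{proof} We may assume that $V$ is free of finite rank, since the general case needs only finitely many more relations. The argument is the usual calculation with Steinberg relations. Adjoin to $S$ generators $a_1,\ldots,a_4$ for each basis element $a$ of $V$. Require that all the new generators are commuting involutions, and that
$$[x_{ij}(r),a_k]=1\ \hbox{ for } j\neq k,\qquad [x_{ik}(1),a_k]=a_i.$$
Since $x_{ij}(rs)=[x_{il}(r),x_{lj}(s)]$ for $l\notin\{i,j,k\}$, it is enough to let $r$ run through $1$ and a finite generating set of $\cR$. So we have a finitely presented group, which maps onto $V^4\rtimes S$.

Let $i,k,l$ be distinct. Conjugating $a_k$ by both sides of (\ref{steinberg}) with $s=1$ gives
$$[x_{il}(r),a_l]\,a_la_k=a_l\,[x_{ik}(r),a_k]\,a_k.$$
As $a_l$ commutes with $x_{ik}(r)$ and $a_k$, the element $a_i(r)=[x_{ik}(r),a_k]$ does not depend on $k\neq i$. Writing $a_l(s)=[x_{lm}(s),a_m]$ with $m\notin\{i,j,l\}$, we see that it commutes with $x_{ij}(r)$ whenever $j\neq l$. Choosing $m\notin\{k,l\}$, we see that it commutes with $a'_k$ for every basis element $a'$. Therefore it commutes with every $a'_i(r)$. Now (\ref{steinberg}) with arbitrary $s$ gives
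$$\cj{x_{il}(r)}{a_l(s)}=a_l(s)\,a_i(rs),$$
and it follows that $a_i(r)$ is additive in $r$. Thus the $a_i(r)$ generate a normal subgroup which is an image of $V^4$, and the map onto $V^4\rtimes S$ is an isomorphism.
\end{proof}

By \cite{Wise}, every finitely presented group is the quotient of a torsion-free residually finite hyperbolic group by a finitely generated normal subgroup. We fix such a description $S=\Gamma/N$ and put
$$E(V)=V^4\rtimes\Gamma.$$
This is the fibre product of $V^4\rtimes S$ and $\Gamma$ over $S$. Observe that $S$ contains the infinite elementary abelian group $x_{12}(\cR)$. So $S$ is not virtually cyclic, $\Gamma$ is non-elementary and $N\neq1$. We shall use that in a torsion-free hyperbolic group the normaliser of a non-trivial abelian subgroup is cyclic.

\begin{lemma}\label{rigid} Every injective endomorphism of $\Gamma$ has a positive power that is an inner automorphism.
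\end{lemma}

\begin{proof} We first check that $\Gamma$ has no non-trivial splitting over a cyclic, possibly trivial, subgroup $C$. Otherwise consider the corresponding minimal action on a tree. If $N$ fixes a point, then it acts trivially and so is cyclic, which is impossible. If not, $N$ has a unique minimal invariant subtree, and this has finitely many $N$-orbits of edges because $N$ is finitely generated. The subtree is $\Gamma$-invariant, so it is the whole tree. Then $NC$ has finite index and $S$ is virtually cyclic, again a contradiction.

A non-cyclic, freely indecomposable, torsion-free hyperbolic group is co-Hopfian \cite{Sela}. A torsion-free hyperbolic group with no splitting over a cyclic subgroup has finite outer automorphism group \cite{Pau}, \cite{BF}. The lemma follows.
\end{proof}

\begin{proposition}\label{transfer} Let $V$ and $V'$ be $\cR$-modules.
\begin{itemize}
\item[i)] If $V$ is finitely presented, or residually finite, then so is $E(V)$.
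\item[ii)] A profinite equivalence $V\to V'$ induces a profinite equivalence $E(V)\to E(V')$.
\item[iii)] The group $E(V)$ is co-Hopfian if and only if the module $V$ is.
\end{itemize}
\end{proposition}

\begin{proof} i) Residual finiteness follows from Lemma \ref{split}. If $V$ is finitely presented, take a finitely generated free group $F$ with a map to $V^4$ whose image generates this module. By Lemma \ref{affine}, $V^4\rtimes S$ is the quotient of $S*F$ by finitely many relators. They lie in the normal closure $\Phi$ of $F$, which is a free product of copies of $F$ indexed by $S$. The group $\Phi\rtimes\Gamma$ is obtained from $\Gamma*F$ by making $N$ commute with $F$, so it is finitely presented. Its quotient by the same relators is $E(V)$.

ii) A map from $V^4$ or $(V')^4$ to a finite $\Z\Gamma$-module takes values in the submodule annihilated by the kernel of $\Z\Gamma\to M_4(\cR)$. This submodule is the fourth power of a finite $\cR$-module. So $V^4\to(V')^4$ is a profinite equivalence and Lemma \ref{split} applies.

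iii) A proper self-embedding of $V$ induces one of $E(V)$. Conversely, assume that $V$ is co-Hopfian, put $A=V^4$ and let $\psi$ be an injective endomorphism of $E(V)$. The image of $\psi(E(V))$ in $\Gamma$ is not cyclic, as $E(V)$ is not metabelian. It normalises the image of $\psi(A)$, so the latter is trivial and $\psi(A)\leq A$. Then $\psi^{-1}(A)$ is an abelian normal subgroup containing $A$, hence is equal to $A$. Therefore $\psi$ induces an injective endomorphism of $\Gamma$.

To prove that $\psi$ is surjective we may replace it by a power and compose with an inner automorphism. By Lemma \ref{rigid} we may thus assume that it induces the identity on $\Gamma$. Then $\psi|_A$ is a module endomorphism, so it comes from an injective endomorphism of $V$. Hence $\psi(A)=A$ and $\psi$ is surjective.
\end{proof}

\section{The co-Hopf property is not a profinite invariant}

Here we prove Theorem A. We need two inclusions of modules: the first is invisible in finite quotients, and the second is preserved only by scalar endomorphisms.

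Let $\cR_0=\F_2\langle x,\tau^{\pm1}\mid \tau x=x^2\tau\rangle$. Let $V_0$ be the integral domain with $\F_2$-basis $\{x^r\mid r\in\Z[1/2]\}$. It is an $\cR_0$-module on which $x$ acts by multiplication and $\tau$ by squaring. The $x^r$ with $r>0$ span a submodule $W_0$.

\begin{lemma}\label{frob} The modules $W_0$ and $V_0$ are finitely presented and residually finite, and $W_0\to V_0$ is a profinite equivalence.
\end{lemma}

\begin{proof} Let $P$ be the span of the $x^r$ with $r\geq0$. Then $\cR_0$ is the skew Laurent ring $\bigoplus_{n\in\Z}P\tau^n$. The quotient $\cR_0/\cR_0(\tau-x)$ is generated over $P$ by elements $u_n$ subject to $u_{n+1}=x^{2^n}u_n$, so it is $\bigcup_nPx^{2^n}=W_0$, with generator $x$. In the same way $\cR_0/\cR_0(x\tau-1)$ is $\bigcup_nPx^{-2^n}=V_0$, with generator $x^{-1}$. Reducing exponents modulo odd integers shows that $V_0$ is residually finite.

On a finite module $N$ the operator $\tau$ has some finite order $k$, so $x^{2^k}=x$. Thus $N=\ker x\oplus xN$ is a sum of submodules and $x$ is invertible on $xN$. Both
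$$\Hom(V_0,N)=\{n\mid x\tau n=n\}\quad\hbox{and}\quad\Hom(W_0,N)=\{n\mid \tau n=xn\}$$
lie in $xN$, and the restriction map is $n\mapsto x^2n$. It is bijective because $(\tau-x)x^2=x^3(x\tau-1)$.
\end{proof}

Let $\cR_1$ be the path algebra over $\F_2$ of the quiver with arrows $\alpha:1\to2$ and $\beta:2\to3$ and loops $y_1$, $y_2$ at the vertices $1$, $2$, modulo the relation $\alpha y_1=y_2\alpha$. A module is a map $\alpha$ of $\F_2[y]$-modules followed by a map $\beta$ that is only required to be $\F_2$-linear. Let $V_1$ be the module
$$\F_2[y]\xrightarrow{\ f\mapsto(0,f)\ }\F_2[y]^2\longrightarrow\F_2[y]^2/\F_2(1,0)$$
and let $W_1$ be the submodule generated by the element $(1,1)$ at the middle vertex.

\begin{lemma}\label{quiver} The modules $W_1$ and $V_1$ are finitely presented and residually finite, and $V_1$ is not co-Hopfian. The only endomorphisms of $V_1$ that preserve $W_1$ are $0$ and $1$.
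\end{lemma}

\begin{proof} Let $P_i$ be the projective module generated by the idempotent of the vertex $i$. Then $V_1\simeq P_1\oplus P_2/\cR_1\beta$ and $W_1\simeq P_2$. The multiples of $y^n$ at the three vertices form a submodule of finite index in $V_1$, and these submodules intersect in $0$.

An endomorphism of $V_1$ is the same as a $2\times2$ matrix over $\F_2[y]$ that preserves $\F_2[y](0,1)$ and $\F_2(1,0)$. So it is $\operatorname{diag}(c,f)$ with $c\in\F_2$ and $f\in\F_2[y]$. The endomorphism $\operatorname{diag}(1,y)$ is injective at each vertex and is not surjective. Finally, $\operatorname{diag}(c,f)$ preserves $W_1$ only if $f=c$.
\end{proof}

\begin{theorem} Let $\cR=\cR_0\otimes\cR_1$ and
$$V=W_0\otimes V_1+V_0\otimes W_1\subseteq V_0\otimes V_1.$$
Then $G_1=E(W_0\otimes V_1)$, $G_2=E(V)$ and $G_3=E(V_0\otimes V_1)$ have the properties stated in Theorem A.
\end{theorem}

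\begin{proof} The algebra $\cR$ is infinite and finitely presented, so by Proposition \ref{transfer} it suffices to check the corresponding properties of the three modules. Finite presentability and residual finiteness pass to the tensor product of an $\cR_0$-module and an $\cR_1$-module. The module $V$ is the pushout of
$$W_0\otimes V_1\longleftarrow W_0\otimes W_1\longrightarrow V_0\otimes W_1,$$
so it is finitely presented, and it is residually finite as a submodule of $V_0\otimes V_1$.

For an $\cR_1$-module $Y$ we have $\Hom_\cR(V_0\otimes Y,N)=\Hom_{\cR_1}(Y,\Hom_{\cR_0}(V_0,N))$, and similarly for $W_0$. By Lemma \ref{frob}, $W_0\otimes Y\to V_0\otimes Y$ is a profinite equivalence. Taking $Y=W_1$ and using the pushout, we see that $W_0\otimes V_1\to V$ is one. Taking $Y=V_1$, we conclude that $V\to V_0\otimes V_1$ is one too.

A proper self-embedding of $V_1$ induces proper self-embeddings of $W_0\otimes V_1$ and $V_0\otimes V_1$. It remains to consider an endomorphism $e$ of $V$. In the domain $V_0$ the only non-zero solution of $f^2=xf$ is $x$, and the only non-zero solution of $xf^2=f$ is $x^{-1}$, which is not in $W_0$. Using a basis of $V_1$ that extends a basis of $W_1$, we obtain
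$$\{m\in V\mid\tau m=xm\}=x\otimes V_1,\qquad\{m\in V\mid x\tau m=m\}=x^{-1}\otimes W_1.$$
Both subspaces are preserved by $e$. So $e(x\otimes v)=x\otimes g(v)$ for an endomorphism $g$ of $V_1$, and $e(x^{-1}\otimes w)=x^{-1}\otimes g'(w)$ for an endomorphism $g'$ of $W_1$. Multiplication by $x^2$ shows that $g'$ is the restriction of $g$. By Lemma \ref{quiver}, $g$ is $0$ or $1$. As the two subspaces generate $V$, the same holds for $e$. Thus $V$ is co-Hopfian.
\end{proof}

\section{A finitely presented group of quadratic polynomials}\label{quadratic}

The remaining sections contain the proof of Theorem C. They do not use Sections 3 and 4 or their notation.

\subsection{The coefficient ring}
Let $f_1=w+1$, $f_2=w^2+w+1$ and $f_3=w^3+w+1$. Let $R$ be the ring obtained from $\F_2[w_1,w_2]$ by inverting all $w_i$ and $f_j(w_i)$, and let $\Theta\simeq\Z^8$ be the group generated by these units. We write $\Delta$ for the set $\Delta(R)\subseteq\Hom(\Theta,\mathbb R)$.

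The polynomials $w,f_1,f_2,f_3$ are pairwise coprime. So for each $i$ the values of a valuation on $(w_i,f_1(w_i),f_2(w_i),f_3(w_i))$ form a non-negative multiple of a standard basis vector or of $-(1,1,2,3)$. Any four of these five vectors are linearly independent. By Theorem \ref{BS} iii),
\begin{equation}\label{four}
\hbox{if }\delta_1,\ldots,\delta_4\in\Delta\hbox{ have sum }0,\hbox{ then they are all }0.
\end{equation}

Let $Q$ be a finitely generated abelian group and $\lambda_1,\ldots,\lambda_k\in\Hom(Q,\Theta)$; we write this last group additively. A module of {\bf type} $(\lambda_1,\ldots,\lambda_k)$ is a finite direct sum of copies of $R^{\otimes k}$, on which $q\in Q$ acts as $\lambda_1(q)\otimes\ldots\otimes\lambda_k(q)$.

\begin{lemma}\label{types} Assume that $\sum_j\delta_j\lambda_j=0$ with $\delta_j\in\Delta$ holds only if all $\delta_j$ are $0$. Then a module $W$ of type $(\lambda_1,\ldots,\lambda_k)$ is finitely generated, and each element of $\Delta(W)$ has the form $\sum_j\delta_j\lambda_j$ with $\delta_j\in\Delta$.
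\end{lemma}

\begin{proof} A valuation of $R^{\otimes k}$ restricts to a valuation on each factor. So finite generation follows from Theorem \ref{BS} iii) and iv), applied to the image of $Q$ in $\Theta^k$. Then $R^{\otimes k}$ is a finite extension of the image of $\F_2Q$, and every valuation of this image extends to $R^{\otimes k}$. Now apply parts ii) and iii).
\end{proof}

\subsection{The group $B\rtimes K$}
Let $T_0,\ldots,T_6$ be copies of $R^3$, which we call blocks, and put
$$Y'=T_1\oplus\ldots\oplus T_5,\qquad Y=Y'\oplus T_6,\qquad M=T_0\oplus Y,$$
$$U'=\Hom_R(T_0,Y'),\qquad U=\Hom_R(T_0,Y),\qquad C=\Hom_R(Y',T_6).$$
An element $u$ of $U$ or $C$, extended by zero on the other blocks, acts on $M$ as $1+u$. The group $Q=\Theta^6$, with projections $\varepsilon_0,\ldots,\varepsilon_5$, acts on $T_i$ by the scalar $\varepsilon_i$ for $i\leq5$ and acts trivially on $T_6$. These automorphisms generate a group
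$$K=U\rtimes(C\rtimes Q)\leq GL_R(M).$$
We consider the $K$-module $B$, with the diagonal action, and its subspaces $B'$ and $V$:
$$B=(\F_2\oplus M)^{\otimes2},\qquad B'=(\F_2\oplus T_0\oplus Y')^{\otimes2},\qquad V=(\F_2\oplus T_0)^{\otimes2}.$$
We identify $M$ with the submodule $M\otimes1$ of $B$.

The translates of $V$ under $U$ span $B$. Indeed, let $e,e'$ be distinct basis vectors of $T_0$. As an element of $U$ can take arbitrary values on $e$ and $e'$, the translates of $e\otimes1$ and $e\otimes Re'$ give $Y\otimes1$ and $Y\otimes Re'$. The same holds with the factors interchanged, and then the translates of $e\otimes e'$ give $Y\otimes Y$. Likewise the translates of $V$ under $U'$ span $B'$. Moreover $I^3B=0$, where $I$ is the augmentation ideal of $\F_2[U]$, because $U$ acts trivially on $Y$ and on $(\F_2\oplus M)/Y$.

\begin{proposition}\label{BK} The group $B\rtimes K$ is finitely presented.
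\end{proposition}

\begin{proof} As $Q$-modules, $U$ and $C$ are sums of modules of types $(\varepsilon_i-\varepsilon_0)$, $(-\varepsilon_0)$ and $(-\varepsilon_i)$, with $1\leq i\leq5$. Any two different forms in this list are linearly independent. So $U\oplus C$ is tame by (\ref{four}) and Lemma \ref{types}, and $K$ is finitely presented by Lemma \ref{nilp}.

The module $B'$ is a sum of $\F_2$ and modules of types $(\varepsilon_j)$ and $(\varepsilon_j,\varepsilon_k)$, with $0\leq j,k\leq5$. It is tame by (\ref{four}). If $\delta(\varepsilon_i-\varepsilon_0)+\delta_1\varepsilon_j+\delta_2\varepsilon_k=0$ with $i\geq1$ and $\delta,\delta_1,\delta_2\in\Delta$, then the coefficient of $\varepsilon_i$ and (\ref{four}) give $\delta=0$. Hence $B'\oplus U'$ is tame, and $B'\rtimes(U'\rtimes Q)$ is finitely presented by Lemma \ref{nilp}. Finally $V\oplus C$ is tame, because $V$ involves only $\varepsilon_0$ and $C$ does not involve it.

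Let $E$ be the quotient of
$$K*_{U'\rtimes Q}\big(B'\rtimes(U'\rtimes Q)\big)$$
by the relations $[C,V]=1$. Finitely many of these suffice, since $(V\oplus C)\rtimes Q$ is finitely presented. So $E$ is finitely presented, and it maps onto $B\rtimes K$. As $C\rtimes Q$ normalises $V$ in $E$, the kernel $\widetilde B$ of $E\to K$ is generated by the subgroups $\cj{u}{V}$ with $u\in U$. We must show that $\widetilde B\to B$ is injective.

\medskip
{\bf Claim 1.} {\it The group $\widetilde B$ is abelian.}

\medskip
{\bf Proof of Claim 1:} We first show that $B'$ is spanned by the $u'\cdot V$ with $u'\in U'$ split injective. Since $I^3B=0$, it is spanned by the $u'\cdot V$ such that the image of $u'$ lies in the sum of two blocks. For such a $u'$, let $d_1,d_2,d_3$ be the identity maps from $T_0$ to three other blocks of $Y'$, and write $d_J=\sum_{j\in J}d_j$. Again because $I^3B=0$,
$$u'\cdot v=\sum_{\varnothing\neq J\subseteq\{1,2,3\}}(u'+d_J)\cdot v,$$
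and each $u'+d_J$ is split injective.

It is enough to prove that $V$ commutes with $\cj{u}{V}$ for every $u\in U$. Write $u=u'+u_6$ with $u'\in U'$ and $u_6\in\Hom_R(T_0,T_6)$. By the previous paragraph we may assume that $u'$ is split injective. Then $u_6=c\circ u'$ for some $c\in C$, so $u=\cj{c}{u'}$ in $K$. Conjugating by $c$ the relation $[V,\cj{u'}{V}]=1$, which holds in $B'$, we get $[V,\cj{u}{V}]=1$.

\medskip
For $Z=Y$ or $Y'$ put $F(Z)=\F_2[\Hom_R(T_0,Z)]\otimes V$, and write $[u]$ for the basis elements of the group ring. An $R$-linear map $f$ between two such modules induces $F(f):[u]\otimes v\mapsto[f\circ u]\otimes v$. The maps
$$\rho_Z:F(Z)\to(\F_2\oplus T_0\oplus Z)^{\otimes2},\qquad[u]\otimes v\mapsto u\cdot v,$$
are natural in $Z$. By Claim 1 we have $\widetilde B=F(Y)/\cN$, where $\cN$ is a $K$-submodule containing $\ker\rho_{Y'}$. Here $c\in C$ acts as $F(1+c)$. By a {\bf graph} we mean a submodule $(1+c)Y'$ of $Y$ with $c\in C$.

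\medskip
{\bf Claim 2.} {\it $I^3F(Y)\subseteq\cN$.}

\medskip
{\bf Proof of Claim 2:} Consider an element $\prod_{j=1}^3([u_j]+1)\otimes v$. If the images of the three $u_j$ lie in one graph, it is a $C$-translate of an element of $\ker\rho_{Y'}$, so it belongs to $\cN$. As a $U$-module, $I^3F(Y)$ is generated by such elements in which each $u_j$ has image in a single block. Whenever this block is $T_6$, choose the identity map $d_j$ from $T_0$ to a block of $Y'$ that has not been used so far. Then
$$[u_j]+1=[d_j]([u_j+d_j]+1)+([d_j]+1),$$
so we may replace $u_j$ by $u_j+d_j$ or by $d_j$. After these replacements the three images lie in one graph: define $c$ to be $u_j$ or $0$, respectively, on the image of $d_j$, and $0$ on the other blocks.

\medskip
{\bf Claim 3.} {\it $\ker\rho_Y\subseteq\cN$.}

\medskip
{\bf Proof of Claim 3:} Let $\kappa\in\ker\rho_Y$. If $f:Y\to Y$ has image in a graph, then $f=(1+c)f'$ with $f':Y\to Y'$, and so $F(f)\kappa\in\cN$. For any endomorphisms $f,d_1,d_2,d_3$ of $Y$, Claim 2 gives
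\begin{equation}\label{third}
F(f)\kappa\equiv\sum_{\varnothing\neq J\subseteq\{1,2,3\}}F(f+d_J)\kappa\pmod{\cN}.
\end{equation}
The identity of $Y$ is the sum of the projections on its six blocks. By repeated use of (\ref{third}), $\kappa$ is congruent to a sum of elements $F(p)\kappa$, where $p$ is a sum of at most two of these projections. Apply (\ref{third}) once more, with $f=p$ and with $d_1,d_2,d_3$ the projection on $T_6$ followed by the identity maps to three blocks of $Y'$ not involved in $p$. Each $p+d_J$ has image in a graph, so $\kappa\in\cN$.

\medskip
By Claim 3 the map $\widetilde B\to B$ is injective, so $E\simeq B\rtimes K$.
\end{proof}

\section{Commutativity from finitely many relations}\label{commute}

Throughout this section $(B\rtimes K)\times\langle z\rangle$, with $z$ of infinite order, acts by automorphisms on some group, and $a$ is an element of that group which is fixed by $K$ and satisfies $\cj{z}{a}=a^2$. We give a finite set of conditions under which the translates of $a$ by $M\times\langle z\rangle$ commute.

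Put $\Lambda=\Z[1/2]$. For an $\F_2$-subspace $W$ of $M$, let $A_W$ be the group generated by the translates of $a$ under $W\times\langle z\rangle$. If the translates under $W$ commute, then $A_W$ is abelian. It is then a cyclic $\Lambda[W]$-module on which $z$ acts as $2$.

We say that $x\in M$ is {\bf split} if $a$ commutes with $\cj{x}{a}$. In this case $a=a_x^0a_x^1$, where
$$a_x^0=\cj{z^{-1}}{(a\cdot\cj{x}{a})},\qquad a_x^1=\cj{z^{-1}}{(a\cdot\cj{x}{a}^{-1})}.$$
These two elements commute, and $x$ fixes the first and inverts the second. For split $x$, let $M_x$ be the set of those $y\in M$ for which there is some $b\in B$ such that
\begin{equation}\label{witness}
b\hbox{ fixes }a_x^0\quad\hbox{and}\quad b+y\hbox{ fixes }a_x^1.
\end{equation}
It is a subspace, and it contains $x$, as the choice $b=x$ shows. We write $x\sim y$, and call $x$ and $y$ {\bf related}, if both are split, $y\in M_x$ and $x\in M_y$. This relation is $K$-invariant. A {\bf clique} is a subspace in which any two elements are related.

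\begin{lemma}\label{clique} The span $W$ of a set of pairwise related elements is a clique, and $A_W$ is abelian.
\end{lemma}

\begin{proof} We may assume that the set is finite, say $\{x_1,\ldots,x_n\}$. Then $W\subseteq M_{x_i}$ for all $i$. Fix $x=x_i$ and let $E^0$, $E^1$ be the groups generated by the $W$-translates of $a_x^0$, $a_x^1$. Given $m,m'\in W$, take $b$ as in (\ref{witness}) for $y=m+m'$. Then $m+b$ sends the commuting pair $(a_x^0,a_x^1)$ to $(\cj{m}{a_x^0},\cj{m'}{a_x^1})$. So $[E^0,E^1]=1$.

Let $W'$ be the span of $x_1,\ldots,x_{i-1}$ and assume by induction that $A_{W'}$ is abelian. For $m,m'\in W'$ put $c=[\cj{m}{a_x^1},\cj{m'}{a_x^1}]$. Then
$$1=[\cj{m}{a},\cj{m'}{a}]=[\cj{m}{a_x^0},\cj{m'}{a_x^0}]\,c,$$
so $c$ lies in $E^0\cap E^1$ and is central in $E^1$. With $y$ and $b$ as above, $b$ acts trivially on $E^0$ and $b+y$ acts trivially on $E^1$, since $B$ is abelian. Hence $y$ fixes $c$. But $y$ interchanges $\cj{m}{a_x^1}$ and $\cj{m'}{a_x^1}$, so $c=c^{-1}$. As $z$ squares these two elements, $\cj{z}{c}=c^4=1$, and $c=1$. It follows that all the $W'$-translates of $a_x^0$ and $a_x^1$ commute, so $A_{W'+\F_2x}$ is abelian. By induction $A_W$ is abelian, and in particular every element of $W$ is split.

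We now write $A_W$ additively and decompose $a=\sum_\chi a_\chi$ into eigenvectors, where $\chi$ runs through $\Hom(W,\F_2)$. For $x\in W$, the element $a_x^\epsilon$ is the sum of the $a_\chi$ with $\chi(x)=\epsilon$, and each of these is a $\Lambda[W]$-multiple of $a_x^\epsilon$. Let $y\in W$ and choose $b_i$ as in (\ref{witness}) for $x_i$ and $y$. Then $b_i+\chi(x_i)y$ fixes $a_\chi$. If $x=\sum_{i\in J}x_i$ and $b=\sum_{i\in J}b_i$, we deduce that $b+\chi(x)y$ fixes $a_\chi$ for every $\chi$. This gives (\ref{witness}) for $x$ and $y$.
\end{proof}

Let $e_1,e_2,e_3$ be the basis of $T_0$, and let $W_*$ be the finite subspace spanned by the $w_1^iw_2^je_l$ with $i,j\in\{0,1\}$.

\begin{proposition}\label{abelian} If $W_*$ is a clique, then $A_M$ is abelian.
\end{proposition}

\begin{proof} We show that $M$ is a clique, using Lemma \ref{clique} repeatedly.

1. Let $w$ be $w_1$ or $w_2$, and let $W\subseteq T_0$ be a subspace such that $W+wW$ is a clique. We prove by induction on $n\geq1$ that $P_n=W+wW+\ldots+w^nW$ is a clique. Suppose that this holds for $n$. Both $w$ and $1+w$ act on $T_0$ as elements of $K$, so $wP_n$ and $(1+w)P_n$ are cliques. It is enough to prove that $m\sim w^{n+1}m'$ for $m,m'\in W$. Any two of
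$$(1+w)m,\qquad(1+w)w^nm',\qquad w^nm'$$
lie in one of these three cliques, so $(1+w)m\sim w^{n+1}m'$. Then $(1+w)m$, $wm$ and $w^{n+1}m'$ are pairwise related, so $m\sim w^{n+1}m'$.

Starting from $W_*$ and applying this first to $w_1$ and then to $w_2$, we find that $\F_2[w_1,w_2]^3$ is a clique. Any two elements of $T_0$ are moved into this subspace by one element of $Q$, so $T_0$ is a clique.

2. Hence $(1+u)T_0$ is a clique for every $u\in U$. Let $y\in Y$, $t\in Re_l$ and $\{i,j,l\}=\{1,2,3\}$. Any two of $e_i$, $e_j$, $t$, $e_i+e_j+y$ lie in such a clique, so $y\sim t$. Thus $T_0+\F_2y$ is a clique. Given $y'\in Y$, apply to $y\sim e_1$ an element $u\in U$ with $u(e_1)=y'$. We get $y\sim e_1+y'$. So $y$, $e_1$ and $e_1+y'$ are pairwise related, and $y\sim y'$. Therefore $M=T_0+Y$ is a clique.
\end{proof}

\section{Soluble groups associated to tile sets}

\subsection{Tilings with walls}
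Fix a tile set $\cT$ and let $\cA=\cT\times\{0,1\}^2$. Write a configuration $\sigma\in\cA^{\Z^2}$ as a triple of functions $(\theta,v,h)$. Let $\Omega$ be the set of configurations satisfying the following rules:
\begin{itemize}
\item[a)] $v(i,j)=v(i)$ is independent of $j$, and $h(i,j)=h(j)$ is independent of $i$;
\item[b)] the tiles $\theta(i,j)$ and $\theta(i+1,j)$ match unless $v(i)=1$;
\item[c)] the tiles $\theta(i,j)$ and $\theta(i,j+1)$ match unless $h(j)=1$.
\end{itemize}
A {\bf wall} is a column with $v=1$ or a row with $h=1$. The configurations without walls are the tilings. Each rule amounts to forbidding certain pairs of adjacent letters.

Put $k=|\cA|$. Let $t_1$ and $t_2$ act on $T_6$ as the scalars $w_1^{7k}$ and $w_2^7$, and trivially on the other blocks. They normalise $K$, and we put $K_1=K\rtimes\langle t_1,t_2\rangle$. For $n\in\Z^2$ we write $t^n=t_1^{n_1}t_2^{n_2}$. We embed the ring $D=\F_2[w_1^{\pm7},w_2^{\pm7}]$ in $M$ through the first coordinate of $T_6$. Then $K$ fixes $D$ pointwise, and $D$ is a free $\F_2[\Z^2]$-module of rank $k$. We index a basis by the letters, as $\{d_\alpha\mid\alpha\in\cA\}$.

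Let $X_0=\Hom(M,\F_2)$, a compact space on which $K_1$ acts. Extend each $\xi\in X_0$ to $\F_2\oplus M$ by $\xi(1)=1$. The rule $(m\otimes m')(\xi)=\xi(m)\xi(m')$ makes every $b\in B$ a locally constant function $X_0\to\F_2$. Let $L\subseteq B$ be the $\F_2[\Z^2]$-submodule generated by
$$1\otimes1+\sum_\alpha d_\alpha\otimes1,\qquad d_\alpha\otimes d_\beta\ \ (\alpha\neq\beta),$$
and the elements $d_\alpha\otimes t_id_\beta$ for which the pair $(\alpha,\beta)$ is forbidden in the $i$-th direction. It is a $K_1$-submodule. Let $X\subseteq X_0$ be the common zero set of $L$ and put
$$H=\big((B/L)\rtimes K_1\big)\times\langle z\rangle.$$
This group is finitely presented by Proposition \ref{BK}.

For $\xi\in X$ and $n\in\Z^2$ there is exactly one letter $\alpha$ with $\xi(t^nd_\alpha)=1$, and we denote it by $\pi(\xi)(n)$. This defines a surjection $\pi:X\to\Omega$. It is constant on $K$-orbits, and $\pi(t^{-n}\xi)(n')=\pi(\xi)(n+n')$. Conversely, each $\sigma\in\Omega$ defines a functional on $D$, and $\pi^{-1}(\sigma)$ is the set of all its extensions to $M$.

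For $N\geq1$ let $J_N$ be the ideal of $D$ generated by $w_1^{7kN}-1$ and $w_2^{7N}-1$. The ring $R/J_NR$ is a localisation of a finite ring, so $M/J_NM$ is a finite $K_1$-module. We say that a statement holds for {\bf divisible} $N$ if it holds for all multiples of some positive integer.

\begin{lemma}\label{flat} Let $W$ be a finite subspace of $M$ with $W\cap D=0$. Then
$(D\oplus W)\cap J_NM=J_N$ for divisible $N$.
\end{lemma}

\begin{proof} The ring $R$ is a localisation of the free $D$-module $\F_2[w_1^{\pm1},w_2^{\pm1}]$. A non-zero element of $\overline{\F}_2$ has seven $7$-th roots, while $f_1f_2f_3$ has only six roots. So $R$ is faithfully flat over $D$. In particular $J_NR\cap D=J_N$, and $R$ meets the field of fractions of $D$ in $D$.

Let $g\in D$ be the norm of the product of the $f_j(w_i)$. Then $M$ lies in a free $D[1/g]$-module with a basis containing $1\in D$, and $M\cap D[1/g]=D$. So for $0\neq m\in W$ there is a $D$-linear map $\lambda:M\to D[1/g]$ with $\lambda(D)=0$ and $\lambda(m)\neq0$. Choose a point of $(\overline{\F}_2^\times)^2$ at which $g$ and $\lambda(m)$ do not vanish. For divisible $N$ the ideal $J_N$ vanishes at this point, so $m\notin D+J_NM$. As $W$ is finite, the result follows.
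\end{proof}

\begin{lemma}\label{periodic}
\begin{itemize}
\item[i)] Every periodic $\sigma\in\Omega$ is the image of a point of $X$ with finite $K_1$-orbit.
\item[ii)] The points with finite $K_1$-orbit are dense in $X$.
\item[iii)] The group $H$ is residually finite.
\end{itemize}
\end{lemma}

\begin{proof} i) For divisible $N$ the functional on $D$ defined by $\sigma$ vanishes on $J_N$. By Lemma \ref{flat} it extends to the finite module $M/J_NM$.

ii) A basic neighbourhood of $\xi\in X$ is given by prescribing $\pi(\xi)$ on a finite box and $\xi$ on a finite subspace $W$ with $W\cap D=0$. Take $N$ large and divisible, and an $N\times N$ square that contains the box in its interior. Copy $\pi(\xi)$ on this square, make its last column and last row into walls, and repeat periodically. We get an $N$-periodic $\sigma\in\Omega$ that agrees with $\pi(\xi)$ on the box. By Lemma \ref{flat}, the functional given by $\sigma$ on $D$ and by $\xi$ on $W$ extends to $M/J_NM$.

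iii) The group $K_1$ is finitely generated and linear, hence residually finite. So it is enough to separate each $b\in B\smallsetminus L$ from $L$ in one of the finite modules $(\F_2\oplus M/J_NM)^{\otimes2}$. Put $\widetilde D=\F_2\oplus D$ and choose $W$ as in Lemma \ref{flat} with $b\in(\widetilde D\oplus W)^{\otimes2}$. For divisible $N$ the space $(\widetilde D/J_N\oplus W)^{\otimes2}$ embeds in the finite module. Note that $L\subseteq\widetilde D^{\otimes2}$. If $b$ has a non-zero component outside $\widetilde D^{\otimes2}$, this component survives for large $N$ and we are done.

Otherwise, observe that $\widetilde D^{\otimes2}$ has a basis permuted by $\Z^2$, with one fixed element and all other orbits free. Both $b$ and $L$ lie in the span $B_1$ of finitely many orbits. For large $N$ these orbits stay distinct modulo $J_N$, so the image of $B_1$ is $B_1/(t_1^N-1,t_2^N-1)B_1$. The finitely generated $\F_2[\Z^2]$-module $B_1/L$ has a finite quotient in which $b$ is non-zero, and $t_1^N$, $t_2^N$ act trivially on that quotient for divisible $N$. So $b$ is separated from $L$ in this case too.
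\end{proof}

\subsection{The group $G_\cT$}
For $\xi\in X$ with $\pi(\xi)=(\theta,v,h)$ and $n\in\Z^2$, put
$$\eta(n,\xi)=\sum_{0\leq i<n_1}v(i)+\sum_{0\leq j<n_2}h(j),$$
where $\sum_{0\leq i<r}$ means $-\sum_{r\leq i<0}$ if $r<0$. Then $\eta(n+n',\xi)=\eta(n,\xi)+\eta(n',t^{-n}\xi)$. So $H$ acts on the locally constant functions $f:X\to\Z[1/6]$ by
$$(bf)(\xi)=(-1)^{b(\xi)}f(\xi),\qquad(gf)(\xi)=3^{\eta(n,\xi)}f(g^{-1}\xi),\qquad zf=2f,$$
where $b\in B$ and $g\in Kt^n$. Let $A$ be the $\Z H$-submodule generated by the constant function $a=1$. We define
$$G_\cT=A\rtimes H,\qquad\varphi(f,g)=(3f,g).$$
Clearly $\varphi$ is an injective endomorphism. The group $G_\cT$ has a normal series with abelian factors $A$, $B/L$, $U$, $C$ and $Q\times\Z^2\times\langle z\rangle$, so its derived length is at most $5$.

Since $2$ is invertible in $\Lambda$, the map $m\mapsto(-1)^m$ identifies $\Lambda[M]$ with the ring of locally constant functions $X_0\to\Lambda$. Hence the translates of $a$ under $M\times\langle z\rangle$ span the ring $\cO$ of locally constant functions $X\to\Lambda$, and every submodule of $A$ is an $\cO$-module. Put $t=t_1t_2$, and let $\nu_r(\xi)$ be the number of walls of $\pi(\xi)$ among the columns and rows with indices $-r,\ldots,-1$. Then $A$ is the ascending union
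\begin{equation}\label{union}
A=\bigcup_{r\geq0}t^{-r}\cO=\bigcup_{r\geq0}3^{-\nu_r}\cO.
\end{equation}

\begin{theorem}\label{fp} The group $G_\cT$ is finitely presented and residually finite. A finite presentation, together with the images of the generators under $\varphi$, can be computed from $\cT$.
\end{theorem}

\begin{proof} Let $0\neq f\in A$. By Lemma \ref{periodic} there is a finite orbit $O$ on which $f$ is not zero. For a large prime $p$, restriction to $O$ followed by reduction modulo $p$ is a map to a finite $H$-module in which $f$ survives. So $G_\cT$ is residually finite by Lemmas \ref{split} and \ref{periodic}.

Let $\widetilde G$ be generated by $H$ and a letter $a$, subject to the following relations, where we use the notation of Section \ref{commute}.
\begin{itemize}
\item[(R1)] The elements of a finite generating set of $K$ commute with $a$, and $\cj{z}{a}=a^2$.
\item[(R2)] For $x,y\in W_*$: $a$ commutes with $\cj{x}{a}$, the element $x\otimes y$ commutes with $a_x^0$, and the element $x\otimes y+y$ commutes with $a_x^1$.
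\item[(R3)] For $b$ in a finite generating set of the $K$-module $B$: $\cj{b}{a}=(-1)^b\cdot a$.
\item[(R4)] For $i=1,2$: $\cj{t_i}{a}=\mu_i\cdot a$, where $\mu_i\in\Lambda[M]$ restricts to the function $t_ia\in\cO$.
\end{itemize}
In (R3) and (R4), the product of an element of $\Lambda[M]$ with $a$ stands for a chosen word in the conjugates of $a$ under $M\times\langle z\rangle$ that expresses it. All these relations hold in $G_\cT$. For (R2) this is because there $a_x^\epsilon$ is the characteristic function of $\{\xi\mid\xi(x)=\epsilon\}$. So the finitely presented group $\widetilde G$ maps onto $G_\cT$.

By (R1), (R2) and Proposition \ref{abelian}, the subgroup $A_M$ of $\widetilde G$ is abelian, so it is a cyclic $\Lambda[M]$-module. It is normalised by $K$. Each $b$ in (R3) commutes with $M\times\langle z\rangle$, and therefore acts on all of $A_M$ as multiplication by $(-1)^b$. This property passes to $K$-translates and to sums, so it holds for every $b\in B$. The elements of $L$ are trivial in $H$. Hence $A_M$ is annihilated by the functions $1-(-1)^b$ with $b\in L$, and by compactness these generate the ideal of functions vanishing on $X$. Thus $A_M$ maps isomorphically onto $\cO$.

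By (R4) we have $\cj{t_i}{A_M}\leq A_M$. So the ascending union of the groups $\cj{t^{-r}}{A_M}$ is normalised by $H$, and it is the normal closure of $a$. By (\ref{union}) it maps isomorphically onto $A$. Therefore $\widetilde G\simeq G_\cT$.

The group $B\rtimes K$, its two automorphisms induced by the scalars $w_1^7$, $w_2^7$ on $T_6$, and the relations (R1)--(R3) do not depend on $\cT$, so we may fix them once and for all. The generators of $L$ and the elements $\mu_i$ are given explicitly by $\cT$. As the arithmetic of $B\rtimes K$ is computable, words for the elements involved can be found by enumeration. Finally, $\varphi$ fixes the generators of $H$ and sends $a$ to $a^3$.
\end{proof}

The next result completes the proof of Theorem C.

\begin{theorem}\label{dictionary} a) The map $\varphi$ is surjective if and only if $\cT$ admits no tiling.

b) The map $\varphi$ is a profinite equivalence if and only if $\cT$ admits no periodic tiling.
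\end{theorem}

\begin{proof} a) If $\pi(\xi)$ has no walls, then by (\ref{union}) every $f\in A$ has $f(\xi)\in\Lambda$, so $a\notin3A$. If there is no tiling, then by compactness some $r\times r$ square cannot be tiled. Then $\nu_r\geq1$ everywhere on $X$, so the constant function $1/3$ lies in $A$ and $A=3A$.

b) Suppose that there is a periodic tiling. By Lemma \ref{periodic} there is a finite orbit $O\subseteq X$ whose points have no walls. Restriction to $O$ followed by reduction modulo $3$ gives a non-zero finite quotient of $A/3A$. Hence $\varphi(G_\cT)$ lies in a proper subgroup of finite index, and $\varphi$ is not a profinite equivalence.

Conversely, suppose that $\varphi$ is not a profinite equivalence. By Lemma \ref{split} there is a finite module $N$ such that multiplication by $3$ is not bijective on the finite group $\Hom(A,N)$. So $A/3A$ has a non-zero finite quotient $\overline A$. Its annihilator in $\cO/3\cO$ is a proper $K_1$-invariant ideal of finite index. Every ideal of $\cO/3\cO$ consists of the functions that vanish on some closed subset of $X$. Thus $\overline A$ is a faithful module over $\F_3^O$ for a non-empty finite invariant set $O\subseteq X$.

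Let $\xi\in O$. Then $\pi(\xi)$ is periodic, and we claim that it has no walls. Otherwise $\nu_r(\xi)$ tends to infinity with $r$. Given $f\in3^{-\nu_r}\cO$, choose $r'$ and a closed and open neighbourhood $O'$ of $\xi$ on which $\nu_{r'}>\nu_r$. By (\ref{union}), the product of $f$ with the characteristic function of $O'$ lies in $3A$. So the idempotent of $\F_3^O$ that corresponds to $\xi$ annihilates the image of $f$. As $f$ was arbitrary, this contradicts faithfulness. Hence $\pi(\xi)$ is a periodic tiling.
\end{proof}

{\bf Proof of Theorem B and Corollary D.} Berger proved in \cite{Ber} that there is a tile set $\cT_0$ which admits tilings but no periodic one, and that no algorithm decides whether a tile set admits a tiling. Theorem B is Theorem C for $\cT_0$.

Gurevich and Koryakov proved in \cite{GK} that no algorithm decides whether a tile set admits a periodic tiling. With Theorem C b), this gives the first assertion of Corollary D. For the second, consider the tile set $\cT\times\cT_0$, whose colours are pairs of colours. It never admits a periodic tiling, and it admits a tiling exactly when $\cT$ does. So the corresponding endomorphism is always a profinite equivalence, and it is an automorphism exactly when $\cT$ admits no tiling. \hfill$\square$

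\end{document}
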